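\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\Syn}[1]{\mathbf{S}_{#1}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
\newcommand{\up}{{\uparrow}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\snk}{\mathsf{snk}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Lost}{\mathsf{Lost}}
\newcommand{\Conf}{\mathrm{Conf}}

\begin{document}

\title{String Diagram Rewriting without Frobenius:\\ A Dichotomy for Confluence}
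\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confluence of terminating string diagram rewriting is known to be decidable in the presence of Frobenius structure, and for left-connected systems in its absence. We settle the problem for arbitrary terminating systems on a free PROP. It is undecidable, even for size-decreasing systems over a fixed signature in which all rules but one are left-connected. Moreover, we classify all finite signatures: a simple count of ports determines whether the problem is decidable or $\Pi^0_1$-complete. A single generator of type $2\to1$, or two of type $1\to 1$, suffice for undecidability. In the hardest decidable case, we reduce confluence to reachability in vector addition systems with nested zero tests.
\end{abstract}

\section{Introduction}

String diagrams represent the morphisms of symmetric monoidal categories, and orienting the equations of a symmetric monoidal theory gives a rewriting system on them. A terminating and confluent system solves the word problem of its theory. For terms, Knuth and Bendix~\cite{KB} showed that confluence of a terminating system can be decided by inspecting critical pairs. One would like the same for diagrams.

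Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi~\cite{III} proved this for diagrams taken modulo a Frobenius structure. Without that structure, a rule may only be applied at a \emph{convex} match~\cite{II}, so that a path in the context can block a step. For this setting, \cite{III} contains two results. Confluence is decidable for terminating \emph{left-connected} systems, where such blocking cannot occur. For general systems there is a finite sufficient test, \emph{path joinability}. Its converse is proved only after the signature has been enlarged by formal path generators, which no rule can touch. This leaves open the basic question: given a terminating system over a signature $\Sigma$, can one decide whether it is confluent on $\Sigma$-diagrams?

We answer this question for every finite $\Sigma$. A generator $m\to n$ offers $mn$ \emph{routes} from an input to an output. Let $t(\Sigma)$ be the total number of routes. Let $\src(\Sigma)$ count the outputs of the generators that have no inputs, and let $\snk(\Sigma)$ count the inputs of those that have no outputs. The answer is as follows (Theorem~\ref{thm:main}).

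\begin{center}
\begin{tabular}{c|c|c}
Signature & Example & Confluence\\ \hline
$t=0$ & $0\to2,\ \ 2\to0$ & decidable\\
$t=1$, $\src\cdot\snk\le1$ & $1\to1,\ \ 0\to1,\ \ 1\to0$ & decidable\\
$t=1$, $\src\cdot\snk\ge2$ & $1\to1,\ \ 0\to2,\ \ 1\to0$ & $\Pi^0_1$-complete\\
$t\ge2$ & $2\to1$ & $\Pi^0_1$-complete
\end{tabular}
\end{center}

In particular, the signatures of monoids, of bimonoids and of the Yang--Baxter equation are all on the undecidable side. The two results of~\cite{III} turn out to be sharp. A single rule that is not left-connected destroys decidability (Corollary~\ref{cor:one}), and the formal path generators cannot be dropped from the converse to the path joinability test (Example~\ref{ex:path}).

All our undecidability proofs use one mechanism. Two rules compete, and a third rule reconciles them whenever its match is convex. If a path blocks the third rule, the rewriting system must consume that path, and it uses the length of the path as the clock of a computation. The two branches are then joinable for every path exactly when the computation never halts. Most of the work lies in ensuring confluence on all other diagrams, using only the generators at hand.

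\paragraph*{Synopsis.}
Section~\ref{sec:background} recalls rewriting in a PROP and states the classification. Section~\ref{sec:boards} develops the mechanism for families of words, and Section~\ref{sec:two} transfers it to every signature with at least two routes. Section~\ref{sec:one} treats the undecidable signatures with one route and draws the consequences for critical pair analysis. Section~\ref{sec:dec} gives the decision procedures, and Section~\ref{sec:conclusions} concludes.

\paragraph*{Related work.}
The closest work is~\cite{III}. Matsui et al.~\cite{Matsui} have since given an algorithm that enumerates critical pairs, again for left-connected systems. Plump's undecidability theorem~\cite{Plump} concerns graphs without interfaces. As explained in~\cite{III}, it is the analogue of undecidability of \emph{ground} confluence~\cite{KNO}, whereas we consider diagrams with arbitrary interfaces.

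Narendran and Otto~\cite{NO} proved that confluence of length-reducing trace rewriting is undecidable. Lohrey~\cite{Lohrey} extended this to every trace monoid that is neither free nor free commutative, and Campbell~\cite{Campbell} recently obtained a classification by alphabet size for cycle rewriting. From this line of work we take three ideas: to place a computation in the unbounded context of an overlap, to absorb malformed configurations into a zero, and to code a large alphabet in a small one. The results themselves do not carry over, since in a PROP the two ends of such a context can also lie on unrelated wires. Our arithmetic coding of counters follows Minsky~\cite{Minsky} and Conway~\cite{Conway}. The decision procedure relies on a theorem of Reinhardt~\cite{Reinhardt}, reproved by Guttenberg, Czerwi\'nski and Lasota~\cite{GCL}.

\section{Background}\label{sec:background}

All signatures and rewriting systems are finite. We write $;$ for composition and $\oplus$ for the monoidal product.

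\subsection{Diagrams and PROP rewriting}

Let $\Syn\Sigma$ be the free PROP on $\Sigma$. By~\cite{II}, its arrows are the monogamous acyclic $\Sigma$-hypergraphs with interface, up to isomorphism. We call them \emph{diagrams}, their hyperedges \emph{boxes} and their nodes \emph{wires}. Thus each wire runs from an output of a box or an input of the diagram to an input of a box or an output of the diagram, and there are no directed cycles. A wire is \emph{bare} if it touches no box. For a box $x$, the set $\up x$ consists of $x$ and all boxes reachable from it.

A set $X$ of boxes is \emph{convex} if every path between two of its members stays in $X$. It \emph{induces} the diagram formed by its boxes and the wires that touch them. A diagram factors as $c_1;(\id_k\oplus h);c_2$, with $h$ induced by $X$, if and only if $X$ is convex~\cite{II}.

\begin{definition}[PROP rewriting~\cite{II,III}]
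A \emph{rule} $l\Ra r$ is a pair of diagrams of the same type. It rewrites $c_1;(\id_k\oplus l);c_2$ to $c_1;(\id_k\oplus r);c_2$. A rule is \emph{left-connected} if $l$ has no bare wire and has a path from each input to each output.
\end{definition}

If $l$ has no bare wire, a \emph{redex} is therefore a convex set of boxes together with an isomorphism between $l$ and the induced diagram. In general, a redex also selects one wire for each bare wire of $l$. The same description then applies once a temporary \emph{marker} of type $1\to1$ is placed on the bare wires and on the selected wires.

By Newman's lemma~\cite{Newman}, a terminating system is confluent if and only if it is locally confluent, and if and only if every diagram has a unique normal form.

\subsection{The confluence problem}

\begin{definition}
A generator $m\to n$ is a \emph{conductor} if $m,n\ge1$, a \emph{source} if $m=0<n$, a \emph{sink} if $n=0<m$, and a \emph{scalar} if $m=n=0$. We let $t(\Sigma)$ be the sum of $mn$ over all generators, $\src(\Sigma)$ the sum of the coarities of the sources, and $\snk(\Sigma)$ the sum of the arities of the sinks. The problem $\Conf(\Sigma)$ asks whether a given rewriting system on $\Syn\Sigma$, promised to be terminating, is confluent.
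\end{definition}

\begin{theorem}[Dichotomy]\label{thm:main}
If $t(\Sigma)=0$, or if $t(\Sigma)=1$ and $\src(\Sigma)\cdot\snk(\Sigma)\le1$, then $\Conf(\Sigma)$ is decidable. For every other signature it is $\Pi^0_1$-complete, hence undecidable.
\end{theorem}

Membership in $\Pi^0_1$ is clear. The normal forms of a diagram under a terminating system can be computed, so one can search for a diagram that has two. For hardness we compute, from a machine, a terminating system that is confluent exactly when the machine does not halt. The theorem is the conjunction of Theorems~\ref{thm:two}, \ref{thm:one} and~\ref{thm:dec}.

Reversing all wires preserves rewriting and $t$, and exchanges $\src$ with $\snk$. We refer to this as \emph{duality}.

\section{Confluence for families of words}\label{sec:boards}

A \emph{board} is a finite indexed family of non-empty words. We rewrite boards with rules of two shapes. A rule $xy\Ra x'y'$ replaces two adjacent letters. A rule $x\oplus y\Ra x'\oplus y'$ replaces two letters that lie in \emph{different} words. This last restriction plays the part of convexity.

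Fix a deterministic Turing machine $\mathcal M$, started on a blank one-way infinite tape. Write its configurations as infinite rows over a finite alphabet $A$, whose letters are tape symbols, possibly paired with a state. The first row is $\mathsf s\square\square\cdots$. For a suitable function $F$, the $j$th letter of each later row is $F(x,y,w)$, where $x,y,w$ are the letters in positions $j-1,j,j+1$ of the preceding row. At the left end we take $x=\#$. A letter is \emph{halting} if it carries the halting state.

\begin{construction}[The system $\mathcal B$]
The alphabet $\Gamma$ consists of $\bot,V,V'$ and the following letters, where $y\in A$ and $x\in A\cup\{\#\}$:
\[
\text{\emph{left letters} } D,\,L_y;\qquad
\text{\emph{heads} } U,\,I,\,S,\,B,\,J_{\mathsf s},\,J_\square,\,P_{x,y};\qquad
\text{\emph{right letters} } R_y,\,E.
\]
A pair of adjacent letters is \emph{legal} in two cases: a left letter followed by a left letter or a head; and a head or some $R_y$ followed by a right letter. The rules are as follows.
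\begin{itemize}
\item[(B1)] $V\oplus U\Ra V'\oplus I$.
\item[(B2)] The sweeping rules
\[
\begin{array}{lll}
I\,R_y\Ra D\,J_{\mathsf s} & J_x\,R_y\Ra L_x\,J_\square & J_x\,E\Ra B\,E\\
S\,R_y\Ra D\,P_{\#,y} & P_{x,y}\,R_w\Ra L_{F(x,y,w)}\,P_{y,w}\ \ (y\text{ not halting}) & P_{x,y}\,E\Ra B\,E\\
L_y\,B\Ra B\,R_y & D\,B\Ra D\,S.
\end{array}
\]
\item[(B3)] $IE\Ra\bot\bot$ and $SE\Ra\bot\bot$.
\item[(B4)] $V\oplus E\Ra\bot\oplus\bot$.
\item[(B5)] $xy\Ra\bot\bot$ for every illegal pair $xy\neq\bot\bot$.
\item[(B6)] $x\oplus y\Ra\bot\oplus\bot$ if $x=\bot\ne y$, or $x$ is a head and $y$ is a head or $E$, or $x,y\in\{V,V'\}$.
\end{itemize}
\end{construction}

Order $\Gamma$ totally, so that $\bot$ is least and
\[
D<I,S<B<L_y<J_x,P_{x',y'},\qquad I<U,\qquad V'<V.
\]
Every step preserves lengths and makes each word that it changes lexicographically smaller. So $\mathcal B$ terminates. Note also that a letter $\bot$ is never changed, and that every rule either does not mention $\bot$ or has only $\bot$ on its right-hand side.

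\begin{lemma}\label{lem:run}
Apply (B2) and (B3) to a word $I\,R_{y_1}\cdots R_{y_n}E$. If $\mathcal M$ does not halt, the letter $\bot$ is eventually produced. If $\mathcal M$ halts and $n$ is large enough, the word reaches an irreducible word without $\bot$, all of whose pairs are legal.
\end{lemma}

\begin{proof}
If $n=0$ then (B3) applies. Otherwise one sweep to the right and back gives $D\,S\,R\cdots R\,E$, where the subscripts of the $R$'s are the first $n-1$ letters of the first row. Suppose that $S$ is followed by the first $k\ge1$ letters of some row. If one of the first $k-1$ is halting, the next sweep gets stuck at a pair $P_{x,y}R_w$. Otherwise that sweep leaves one more $D$, followed by $S$ and the first $k-1$ letters of the next row. When $k=0$, rule (B3) applies. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:boards}
If $\mathcal M$ does not halt, every board has a unique normal form. If $\mathcal M$ halts, then for large $n$ the board $(V,\ U R_\square^{\,n}E)$ has one normal form containing only $\bot$ and another containing no $\bot$.
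\end{proposition}

\begin{proof}
Call a board \emph{spoilt} if it contains $\bot$ or a redex of (B5) or (B6). We first show that spoilt boards remain spoilt. Rules (B3)--(B6) leave a $\bot$. Rules (B1) and (B2) preserve, in each word, the number of heads, of $E$'s and of letters from $\{V,V'\}$. They also preserve illegal pairs. This is clear for (B1). In (B2), both sides are legal and begin with a left letter or a head, so the same letters may precede them. Either both sides end with $E$, or each ends with a head or some $R_y$, so the same letters may follow them.

An irreducible spoilt board contains $\bot$, and by (B5) and (B6) it contains nothing else. Hence the only normal form of a spoilt board is the one filled with $\bot$.

A word without illegal pairs has at most one head, and $V$ and $V'$ occur in no legal pair. So a board that is not spoilt has at most one head and at most one letter from $\{V,V'\}$. It therefore admits at most one step by (B1)--(B3), and its only other possible steps are by (B4).

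Suppose that $\mathcal M$ does not halt. We argue by well-founded induction on a board that is not spoilt. If (B4) does not apply, there is at most one reduct and we are done. If it applies, it suffices to show that every reduct can reach a spoilt board. This is clear for (B3) and (B4). After (B2), rule (B4) still applies. Finally, suppose that (B1) applies. The board contains $U$ and $E$, which lie in the same word because (B6) does not apply. That word ends in $U R_{y_1}\cdots R_{y_n}E$, so after (B1) the letter $\bot$ is produced by Lemma~\ref{lem:run}.

If $\mathcal M$ halts, apply (B4) to the given board to obtain the first normal form. For the second, apply (B1) and then Lemma~\ref{lem:run}.
\end{proof}

\section{Confluence for PROP rewriting with at least two routes}\label{sec:two}

Let $t(\Sigma)\ge2$. Up to duality, one of the following holds.
\begin{itemize}
\item[(i)] There is a generator $g\colon k\to m$ with $m\ge k\ge2$.
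\item[(ii)] There are generators $\mu\colon k\to1$ and $\delta\colon1\to m$ with $m\ge k\ge2$.
\item[(iii)] There are two distinct conductors $g,h$ of arity $1$.
\item[(iv)] The only conductor is $\delta\colon1\to m$, with $m\ge2$.
\end{itemize}
Indeed, if one conductor has several inputs and one has several outputs, we are in case (i) or (ii). Otherwise we may assume that all conductors have arity $1$.

Number the letters of $\Gamma$ from $0$ to $n$ in increasing order, and give the $i$th letter the \emph{code word}
\[
0^{n+1}\,1\,0^{i}\,1\,0^{n-i}\,1 .
\]
All code words have the same number of $0$s and the same number of $1$s. They are \emph{overlap-free}: no non-empty proper suffix of one is a prefix of one. Indeed, such a suffix ends in $1$, so as a prefix it would begin with $0^{n+1}$, and this factor occurs only at the start of a code word.

\subsection{Words as threads}

We first treat cases (i)--(iii). The other generators of $\Sigma$ are arbitrary.

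\begin{definition}[Thread]
A box $y$ with $k\ge1$ inputs \emph{follows} a box $x$ if its inputs are the first $k$ outputs of $x$, in some order. The pair $(x,y)$ is then a \emph{link}, whose \emph{type} consists of the label of $y$ and that order. A \emph{thread} is a sequence of boxes, each following the previous one.
\end{definition}

A box follows at most one box and is followed by at most one. So every box lies on a unique maximal thread. With $\tau$ the transposition of the first two inputs, we read bits as sequences of link types:
\[
\begin{array}{lll}
\text{(i)} & 0=(g,\id), & 1=(g,\tau);\\
\text{(ii)} & 0=(\mu,\id)(\delta,\id), & 1=(\mu,\tau)(\delta,\id);\\
\text{(iii)} & 0=(h,\id), & 1=(g,\id).
\end{array}
\]
In case (ii), put $g=\delta$. For a non-empty word $w$ over $\Gamma$, let $\enc w$ be the diagram consisting of one thread that starts with a $g$-box and spells the code words of the letters of $w$. Its outputs are ordered box by box along the thread. For $x\in\Gamma$, the diagrams $\enc x$ all start and end with $g$ and contain the same generators. They therefore have the same type and the same number $N$ of links.

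\begin{definition}[Cell and chain]
A \emph{cell} with label $x\in\Gamma$ is a thread $c$ of $N+1$ boxes that is a copy of $\enc x$. Its \emph{end boxes} are $\first(c)$ and $\last(c)$. A cell $c^+$ is the \emph{successor} of $c$ if $\first(c^+)=\last(c)$. A \emph{chain} is a maximal sequence of successive cells. Two cells are \emph{parallel} if neither meets $\up\first$ of the other.
\end{definition}

Two cells that meet lie on the same maximal thread. By overlap-freeness they are equal, or one is the successor of the other. (In case (ii), a cell starts with $\delta$ and so cannot start in the middle of a bit.)

A path from outside can enter a thread only through its first box, which reaches all the others. Hence threads are convex. The redexes for $\enc{xy}$ are thus the pairs of successive cells labelled $x,y$. The redexes for $\enc x\oplus\enc y$ are the pairs of parallel cells with these labels.

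To \emph{relabel} a cell is to replace $\enc x$ by some $\enc y$. We identify the boxes before and after the replacement by their positions in the thread.

\begin{lemma}\label{lem:relabel}
Relabelling a cell $c$ changes neither the set of cells, nor the other labels, nor the set $\up z$ for any end box $z$ of a cell. In particular, it preserves chains and parallelism.
\end{lemma}

\begin{proof}
Both before and after the replacement, any other cell shares at most an end box with $c$. The labels of the end boxes and the types of the links outside $c$ are unchanged. This gives the first two claims.

An end box $z$ is not an inner box of $c$. If $z=\last(c)$, the paths from $z$ are unchanged. Otherwise, a path from $z$ that meets $c$ passes through $\first(c)$, which reaches every box and every output of $c$, whatever the label.
\end{proof}

Chains will represent the words of a board. The difficulty is that two chains may be connected through arbitrary boxes, in which case they are not parallel. We detect this locally. Put
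\[
\Down(c)=\up\first(c)\setminus c,\qquad
\Lost(c)=\begin{cases}\Down(c)\setminus\up\last(c^+)&\text{if $c^+$ exists,}\\ \Down(c)&\text{otherwise.}\end{cases}
\]
A cell \emph{leaks} if $|\Lost(c)|\ge N$. A chain is \emph{tight} if none of its cells leaks. By Lemma~\ref{lem:relabel}, both properties are invariant under relabelling.

\begin{lemma}\label{lem:leak}
\begin{enumerate}
\item A cell $c$ leaks if and only if there is a set $X\subseteq\Down(c)$ of $N$ boxes such that $c\cup X$ is convex and contains no other cell.
\item Cells of distinct tight chains are parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order boxes by reachability. The set $c\cup X$ is convex exactly when $X$ is downward closed in $\Down(c)$. The only other cell that it can contain is $c^+$, and a downward closed $X$ completes $c^+$ exactly when it contains $\last(c^+)$. So the sets in question are the downward closed $N$-element subsets of $\Lost(c)$, which is itself downward closed in $\Down(c)$. Such a subset exists exactly when $|\Lost(c)|\ge N$.

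(2) Suppose that a cell $c'$ outside a chain meets $\up\first(c)$ for some $c$ in that chain, and take the last such $c$. The cell $c'$ is disjoint from the chain and can only be entered through $\first(c')$, so $c'\subseteq\Down(c)$. If $c^+$ exists, then $c'$ misses $\up\first(c^+)\supseteq\up\last(c^+)$. Hence $c'\subseteq\Lost(c)$, and $c$ leaks.
\end{proof}

\begin{construction}\label{con:threads}
The system $\RS$ contains $\enc{xy}\Ra\enc{x'y'}$ or $\enc x\oplus\enc y\Ra\enc{x'}\oplus\enc{y'}$ for each rule of $\mathcal B$, according to its shape.

It also contains the following \emph{leak rules}. Let $l$ be any diagram without bare wires that consists of a cell $c$ with label other than $\bot$ and $N$ further boxes, all in $\Down(c)$, and that contains no other cell. Then $l$ rewrites to the same diagram with $c$ relabelled $\bot$. There are finitely many such $l$.
\end{construction}

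\begin{proposition}\label{prop:threads}
In cases (i)--(iii), the system $\RS$ terminates. It is confluent if and only if $\mathcal M$ does not halt.
\end{proposition}

\begin{proof}
Every step relabels one or two cells. The chains are fixed, and the word along each chain that changes decreases lexicographically. So $\RS$ terminates. By Lemma~\ref{lem:leak}(1), a leak rule applies to a cell exactly when the cell leaks and is not labelled $\bot$.

Suppose that $\mathcal M$ does not halt, and consider the normal forms of a diagram. In each of them, all leaking cells are labelled $\bot$. By (B5), so are all cells of the chains that are not tight. There are now two cases.

First, suppose that some cell of a tight chain is parallel to a cell of a chain that is not tight. By (B6) it is labelled $\bot$ in every normal form. By (B5), (B6) and Lemma~\ref{lem:leak}(2), so is every cell of every tight chain.

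Otherwise, no step involves both kinds of chain. Two cells of tight chains are parallel exactly when they lie in different chains. So the tight chains are rewritten precisely as the words of a board, and Proposition~\ref{prop:boards} determines their final labels. In both cases the normal form is unique.

Suppose that $\mathcal M$ halts. In $\enc V\oplus\enc{UR_\square^{\,k}E}$, every set $\Lost(c)$ has $N-1$ or $0$ elements. Both chains are therefore tight, and for large $k$ Proposition~\ref{prop:boards} gives two distinct normal forms.
\end{proof}

\subsection{Words as trees}

In case (iv), a diagram built from $\delta$ is a forest followed by a permutation. No coding can now avoid overlaps, because in a large complete tree every small pattern occurs everywhere. Instead we collapse all ill-formed trees to a canonical shape.

A connected set of boxes in a tree is a \emph{pattern}, and patterns are convex. In all rules below, the leaves of a tree are ordered from left to right. A binary word of length $k$ defines a \emph{spine} with $k+1$ boxes, in which each box is attached to the first output (for $0$) or the last output (for $1$) of the previous one. A \emph{comb} is a spine whose word lies in $1^*$.

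In this subsection, $N=2n+4$ is the length of a code word. We recode $\bot$ as $1^N$, and ``code word'' refers only to the other letters. A binary word is \emph{coded} if it is a factor of a concatenation of code words. A tree is \emph{regular} if it is the spine of a coded word. It is \emph{wild} if it is not regular and has at least $N+1$ boxes. Patterns of regular trees are regular, and the comb $1^N$ is wild.

\begin{construction}
The system $\RS$ contains the rules of $\mathcal B$, with each word replaced by the spine of its code. It also contains the \emph{collapse rules}: every wild tree with at most $2N+1$ boxes that is not a comb rewrites to the comb of the same size.
\end{construction}

\begin{lemma}\label{lem:trees}
\begin{enumerate}
\item $\RS$ terminates on forests.
\item An irreducible wild tree is a comb.
\item Replacing a spine of code words by another spine of equally many code words, inside a tree, preserves and reflects regularity. In a regular tree it just replaces these code words.
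\end{enumerate}
\end{lemma}

\begin{proof}
(1) List the wires of a tree in preorder, and record for each the number of leaves that it reaches. Compare trees of equal size by the lexicographic order on these lists. The comb is least, and spines are ordered lexicographically with $1<0$. The coding is increasing for this order, so every rule decreases each of the trees that it changes.

It remains to check that the order is stable under contexts. At the first difference between two lists, the two wires reach intervals of leaves with the same left end, one strictly containing the other. All earlier wires reach equal intervals. Grafting trees onto the leaves therefore preserves the comparison. Placing the result inside a larger tree inserts its list as a block into an unchanged surrounding list. As there are finitely many trees of each size, $\RS$ terminates.

(2) We find a collapse redex in any wild tree that is not a comb. If the tree is not a spine, some pattern with at most three boxes is not a spine, and we enlarge it to $N+1$ boxes.

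So let the tree be the spine of $w$. Then $w$ has a factor of length at most $2N$ that is not coded. Suppose otherwise, so that $|w|>2N$. The first $2N$ letters of $w$ begin with a suffix of a code word followed by a whole code word. By overlap-freeness, each code word in $w$ is followed either by another or by a prefix of one that ends $w$. This makes $w$ coded, a contradiction.

Enlarge this factor to length at least $N$. If it contains $0$, it is a collapse redex. If not, then $w$ contains both $1^N$ and $0$. It therefore contains $01^N$ or $1^N0$, which is a collapse redex.

(3) Suppose that the tree on one side of the replacement is regular. The pattern is a segment of its spine, and by overlap-freeness it is aligned with the code words. Only the last box of the pattern can have a further box attached to an output. Both patterns have the same numbers of $0$s and of $1$s, so the outputs of their last boxes occupy the same positions among the leaves. Hence the other tree is the spine obtained by replacing the code words.
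\end{proof}

\begin{proposition}\label{prop:trees}
In case (iv), the system $\RS$ terminates. It is confluent if and only if $\mathcal M$ does not halt.
\end{proposition}

\begin{proof}
Since $\delta$ is the only conductor, the $\delta$-boxes of any diagram form a convex set. The steps of the diagram are exactly those of the induced forest. So it suffices to consider forests, where termination is Lemma~\ref{lem:trees}(1).

Call a tree \emph{active} if it is wild or contains the spine of a code word. Other trees are never rewritten. A collapse rule, or a rule with $\bot$ on its right-hand side, leaves the pattern $1^N$ in each tree that it touches, so these trees are wild afterwards. The remaining rules are covered by Lemma~\ref{lem:trees}(3). Hence wild trees stay wild and active trees stay active.

If a forest has a wild tree, that tree is a comb in every normal form, by Lemma~\ref{lem:trees}(2). By the rules $\bot\oplus y\Ra\bot\oplus\bot$, every other active tree must also end up wild, and hence a comb. So there is a unique normal form, which we call the \emph{collapsed} forest.

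If there is no wild tree, each active tree is a spine carrying a sequence of consecutive code words. These sequences form a board without $\bot$. Any two boxes of a spine are connected by a path, so a rule with two components can only apply to different trees. The steps of the forest therefore match those of the board up to the first creation of $\bot$, which creates a wild tree.

Suppose that $\mathcal M$ does not halt. If the unique normal form of the board has no $\bot$, then $\bot$ is never created and the forest has a unique normal form. Otherwise every maximal reduction creates a wild tree and ends in the collapsed forest. If $\mathcal M$ halts, the two spines that code the board of Proposition~\ref{prop:boards} have one normal form with a wild tree and one without.
\end{proof}

Both constructions are effective, so Propositions~\ref{prop:threads} and~\ref{prop:trees} give the following.

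\begin{theorem}\label{thm:two}
If $t(\Sigma)\ge2$, then $\Conf(\Sigma)$ is $\Pi^0_1$-complete.
\end{theorem}

\section{Confluence for PROP rewriting with one route}\label{sec:one}

If $t(\Sigma)=1$, the only conductor is some $a\colon1\to1$. A \emph{strand} is a maximal sequence of wires connected through $a$-boxes, and its \emph{length} is the number of these boxes. A strand is \emph{closed} if it runs from a source to a sink, and \emph{open} otherwise. No path can continue from one strand into another.

\subsection{Strands as counters}

Assume that $\src(\Sigma)\cdot\snk(\Sigma)\ge2$. By duality, $\src(\Sigma)\ge2$ and $\snk(\Sigma)\ge1$. Choose two distinct output ports of source generators, and say that the strands starting at them have \emph{colours} $1$ and $2$. Choose also an input port of a sink generator, the \emph{end port}.

Fix a deterministic two-counter machine with initial state $q_0$, which begins by emptying both counters. Whether it halts does not depend on the initial counter values, and non-halting is $\Pi^0_1$-complete~\cite{Minsky}. Represent the counter values by the exponents of $2$ and $3$ in an integer $x\ge1$. A step from a non-halting state $q$ then passes to a state $q'$ and multiplies $x$ by some $\rho\in\{1,2,3,\frac12,\frac13\}$. Both $q'$ and $\rho$ depend only on $q$ and $x\bmod6$.

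Let $T_0$ be a connected diagram $0\to0$, built from sources and sinks, that has a strand of colour $2$. To obtain one, wire together suitably many copies of that source and of a sink, and take a connected component. Let $T_i$ be $T_0$ with $i$ copies of $a$ on one chosen strand of colour $2$.

The \emph{tokens} are $V$, $D_q$ and $M_{q,\alpha}$, for states $q$ and $\alpha\in\{2,3,6,12,18\}$. They are distinct diagrams $T_i$, whose indices exceed the number of boxes of $T_0$. We give the $D$'s smaller indices than the $M$'s. Choose $K$ larger than all these indices and a prime $\pi\ge K+3$, and put $p=6\pi$. A strand is \emph{long} if its length is at least $K$.

We use three kinds of pattern, in which all ports not mentioned are connected to the interface.
\begin{itemize}
\item $C_i(k)$ is a source with $a^k$ on its port of colour $i$.
\item $E$ is a sink with $a^K$ on its end port.
\item $X(k)$ ranges over the diagrams with one source and one sink, in which a strand of colour $1$ and length $k$ runs to the end port. Any other ports of the two boxes may be joined by strands of length less than $K$.
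\end{itemize}
By ``\emph{erase} $l$'' we mean the rule $l\Ra T_0\oplus l'$, where $l'$ is $l$ with every $a$ replaced by a wire.

\begin{construction}\label{con:counters}
The system $\RS$ has the following rules. In (C5) and (C6), the state $q$ is not halting.
\begin{itemize}
\item[(C1)] $T_0\oplus a\Ra T_0\oplus\id_1$ and $T_0\oplus T_0\Ra T_0$.
\item[(C2)] Erase any two tokens; erase $C_i(K)\oplus C_i(K)$ for $i=1,2$; erase $a^K\oplus a^K\oplus a^K$.
\item[(C3)] Erase $V\oplus E$.
\item[(C4)] $V\oplus C_1(3K)\Ra D_{q_0}\oplus T_K\oplus C_1(K)$.
\item[(C5)] $D_q\oplus C_1(K+p+1)\oplus C_2(K)\Ra D_q\oplus C_1(K+1)\oplus C_2(K+20)$.
\item[(C6)] $D_q\oplus X(K+r)\Ra M_{q',6\rho}\oplus X(K+r\rho/\pi)$ if $1\le r\le p$ and $\pi\mid r$. Here $q',\rho$ are determined by $q$ and $r\bmod6$, and only the strand of colour $1$ changes. For every other $r$ with $0\le r\le p$, erase $D_q\oplus X(K+r)$.
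\item[(C7)] $M_{q,\alpha}\oplus C_1(K)\oplus C_2(K+20)\Ra M_{q,\alpha}\oplus C_1(K+\alpha)\oplus C_2(K)$.
\item[(C8)] $M_{q,\alpha}\oplus T_K\Ra D_q\oplus T_K$.
\end{itemize}
\end{construction}

In (C6), the number $r\rho/\pi$ is an integer because $\pi$ is coprime to $6$.

Every rule decreases the number of boxes. For the erasing rules, (C4) and (C8), this follows from the choice of the indices. For (C5) and (C7) it follows from $\alpha<20<p$. In (C6), the strand loses $r-r\rho/\pi\ge\pi-3\ge K$ boxes, while the token gains fewer than $K$. So $\RS$ terminates.

\begin{lemma}\label{lem:count}
Consider a diagram with a component $D_q$, where $q$ is not halting, a component $T_K$, and a strand of colour $1$ and length $K+x$ that runs to an end port. Suppose that there is no other long strand. If $x\ge1$ and $\pi\mid x$, the diagram rewrites to the same diagram with $q'$ and $x\rho/\pi$ in place of $q$ and $x$. Otherwise it rewrites to a diagram with a component $T_0$.
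\end{lemma}

\begin{proof}
Write $x=py+r$ with $1\le r\le p$, or with $y=r=0$ if $x=0$. Applying (C5) $y$ times leaves the two long strands with lengths $K+r$ and $K+20y$.

Take the source and the sink of the strand of colour $1$, together with all strands between them. They form a convex set. It induces one of the diagrams $X(K+r)$, since the other strands between them are not long. So (C6) applies, and it erases unless $x\ge1$ and $\pi\mid x$. In the latter case, $y$ applications of (C7) bring the two lengths to $K+r\rho/\pi+6\rho y=K+x\rho/\pi$ and $K$. Then (C8) applies.
\end{proof}

\begin{theorem}\label{thm:one}
If $t(\Sigma)=1$ and $\src(\Sigma)\cdot\snk(\Sigma)\ge2$, then $\Conf(\Sigma)$ is $\Pi^0_1$-complete, even for systems in which every rule decreases the number of boxes.
\end{theorem}

\begin{proof}
We show that $\RS$ is confluent exactly when the counter machine does not halt.

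For a diagram $d$, form $d^\circ$ by replacing all $a$'s with wires, deleting all components $T_0$, and then adding one component $T_0$. Rewriting does not change $d^\circ$. Call $d$ \emph{dead} if it has a component $T_0$. Reducts of dead diagrams are dead, so by (C1) the only normal form of a dead $d$ is $d^\circ$.

The non-erasing rules among (C4)--(C8) preserve the number of tokens, and keep every long strand long and with the same ends. So if (C2) applies to $d$, every reduct of $d$ is dead or again admits (C2). Hence $d^\circ$ is again the only normal form.

Suppose that the machine does not halt. We prove uniqueness of normal forms by well-founded induction on $d$, and may assume that $d$ is not dead and does not admit (C2). Then $d$ has at most one token and at most one long strand of each colour. So (C4)--(C8) give at most one reduct. If (C3) does not apply, we are done.

If (C3) applies, its reducts are dead and the token is $V$. The only other possible step is by (C4), and it suffices to show that its result can reach a dead diagram. If that result has three long strands, then (C2) applies. Otherwise $d$ had only one long strand. This strand has colour $1$, as (C4) applies, and runs to an end port, as (C3) applies. So Lemma~\ref{lem:count} applies repeatedly. The halting state is never reached and $\RS$ terminates, so a component $T_0$ eventually appears.

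Now suppose that the machine, started with empty counters, halts after $k$ steps. Let $d=V\oplus X(3K+\pi^k)$, with no further strand between the source and the sink. By (C3), the dead diagram $d^\circ$ is a normal form of $d$. By (C4) and $k$ applications of Lemma~\ref{lem:count}, the diagram $d$ also reaches one with two long strands of different colours, whose only token is $D_q$ with $q$ halting. That diagram is irreducible and not dead.
\end{proof}

\subsection{Consequences for critical pair analysis}

Let $\Sigma_0=\{a\colon1\to1,\ u\colon0\to1,\ u'\colon0\to1,\ e\colon1\to0\}$. Confluence is decidable for terminating systems in which all rules are left-connected~\cite[Section~5.4]{III}. This hypothesis cannot be weakened by even one rule.

\begin{corollary}\label{cor:one}
Over $\Sigma_0$, confluence is $\Pi^0_1$-complete for systems in which every rule decreases the number of boxes and all rules but one are left-connected.
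\end{corollary}

\begin{proof}
Over $\Sigma_0$, the diagrams $X(k)$ have type $0\to0$. No left-hand side in Construction~\ref{con:counters} has a bare wire. Only $T_0\oplus a$ and $a^K\oplus a^K\oplus a^K$ have both inputs and outputs, and the first of these has a path from its input to its output.
\end{proof}

Joinability of a given branching is decidable for terminating systems. So, over any signature on the undecidable side of Theorem~\ref{thm:main}, no algorithm can compute from a terminating system a finite set of branchings whose joinability characterises confluence. The next example shows where the test of~\cite[Section~5.5]{III} loses information.

\begin{example}\label{ex:path}
Apply Construction~\ref{con:counters} over $\Sigma_0$ to a machine that does not halt, with $u$ of colour $1$. The resulting system is terminating and confluent. Now add a fresh generator $o\colon1\to1$, and consider
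\[
V\oplus(u;a^{3K};o;a^K;e).
\]
Rule (C3) gives a diagram all of whose reducts contain $T_0$. Rule (C4) gives $D_{q_0}\oplus T_K\oplus(u;a^K;o;a^K;e)$. This diagram is irreducible, because the path through $o$ makes the match of $a^K\oplus a^K\oplus a^K$ non-convex.

So confluence is not preserved by adding a generator. The same happens if $o$ is replaced by any path of formal path generators. Hence this confluent system has an overlap, between (C3) and (C4), that is not path joinable.
\end{example}

\section{The decidable signatures}\label{sec:dec}

\subsection{Bounded branchings}

We now allow arbitrary rules, including those with bare wires on the left. A \emph{branching} is a pair of steps $d_1\Leftarrow d\Ra d_2$. It is \emph{$w$-bounded} if $d$ has at most $w$ inputs, at most $w$ outputs, and at most $w$ boxes that are not conductors.

\begin{lemma}\label{lem:bounded}
Let $t(\Sigma)\le1$. From a system $\RS$ one can compute $w$ such that $\RS$ is locally confluent if and only if all $w$-bounded branchings are joinable.
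\end{lemma}

\begin{proof}
Given a branching, insert the markers of both redexes. Let $X$ consist of these markers and the boxes of both redexes. Let $H$ consist of $X$ and all boxes on paths between members of $X$. The set $H$ is convex. Removing the markers again gives a factorisation $d=c_1;(\id_k\oplus h);c_2$, where $h$ comes from $H$.

Both redexes lie in $h$. They are convex there, since paths in $h$ are paths in $d$. So the given branching is a branching of $h$ placed in a context, and it is joinable if the branching of $h$ is.

Every box in $H\setminus X$ is a conductor, hence of type $1\to1$, and both its wires are internal to $H$. So all other boxes of $h$ belong to $X$, and all interface wires of $h$ come from ports of members of $X$. Their numbers are bounded in terms of the two rules.
\end{proof}

If $t(\Sigma)=0$, there are finitely many $w$-bounded branchings, so $\Conf(\Sigma)$ is decidable. If $t(\Sigma)=1$, the lengths of the strands remain unbounded. We handle them with counters.

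\subsection{Simulation with nested zero tests}

A \emph{vector addition system with nested zero tests} has a finite control and counters $z_1,\dots,z_k$ with values in $\mathbb N$. A transition either adds a fixed integer vector, provided the result is non-negative, or tests that $z_1=\dots=z_j=0$ for some fixed $j$. We call counters that are never tested \emph{ordinary}.

\begin{theorem}[\cite{Reinhardt,GCL}]\label{thm:vass}
Given a vector addition system with nested zero tests and two configurations, it is decidable whether the second is reachable from the first.
\end{theorem}

Let $t(\Sigma)=1$ and $\src(\Sigma)\cdot\snk(\Sigma)\le1$. By duality, either there are no sinks, or the only source and sink are $u\colon0\to1$ and $e\colon1\to0$. Closed strands occur only in the second case. They then all look alike except for their lengths, which is what separates this case from Section~\ref{sec:one}.

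Fix $\RS$, and let $K\ge1$ bound the number of boxes and the number of strands on each side of each rule. In this section, a strand is \emph{long} if it is closed and its length exceeds $K$.

\paragraph{Steps.}
Call the open strands of a left-hand side $l$ its \emph{pieces}. A redex matches the scalars, sources and sinks of $l$ injectively. It matches closed strands with closed strands of the same length, and it places each piece on a segment of a strand, compatibly with the sources and sinks. Since no path leaves its strand, convexity says precisely that different strands of $l$ lie on different strands.

What is left of a strand before and after a piece are its \emph{remainders}. The step attaches the remainders to the right-hand side. Each new strand thus consists of one strand of the right-hand side, with at most one remainder at each end.

By sliding the pieces along their strands, we may turn any redex into one with the following two properties. On an open strand, all unmatched $a$'s lie in remainders that touch the interface. On a closed strand, all unmatched $a$'s lie in a single remainder, called its \emph{load}. We only use redexes of this kind.

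\paragraph{Codes.}
Fix a type of diagram and a number $M\ge K$. We encode the diagrams of that type that have at most $M$ long strands.
\begin{itemize}
\item The control stores the \emph{skeleton}, obtained by removing scalars and closed strands and replacing each $a$ with a wire. There are finitely many skeletons, since each remaining source or sink is attached to the interface.
\item There is an ordinary counter for each input and output. The length of an open strand is the sum of the counters at its one or two interface ends.
\item There is an ordinary counter for each scalar, and one for the closed strands of each length $0,\dots,K$.
\item The lengths of the long strands form a list $x_1\ge\dots\ge x_m$, with $m$ stored in the control. Put $x_i=0$ for $i>m$. The list is stored as the differences $y_i=x_i-x_{i+1}$, for $1\le i\le M$.
\end{itemize}
The only tests will be of the form $y_j=\dots=y_M=0$, and these are nested.

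Adding a fixed vector to the list is a transition, enabled exactly when the result is non-increasing and non-negative. A test checks that the last entry is $0$, after which that entry can be deleted. An entry $0$ can always be appended if there is room. The following operations on the list can therefore be implemented exactly, with wrong guesses leading to blocked runs.
\begin{itemize}
\item[(a)] Check that the last entry exceeds a constant, or check that it equals a constant and delete it.
\item[(b)] Insert a constant. Remove the smaller entries by (a) and remember them in the control. Then append the constant, followed by these entries.
\item[(c)] Add the last entry to an ordinary counter and delete it, by a loop followed by a test.
\item[(d)] For $2p\le m$, add $x_{m-p+i}$ to $x_i$ for $i=1,\dots,p$, and delete the last $p$ entries. To do so, take $k=p,\dots,1$ in turn. Repeatedly add $1$ to the first $k$ entries and subtract $1$ from the last $k$, until the last entry is $0$, and then delete it.
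\end{itemize}

\begin{lemma}[Simulation]\label{lem:sim}
One can construct a vector addition system with nested zero tests, whose configurations include the codes, with the following properties.
\begin{enumerate}
\item If it runs from a code of $d$ to a code of $d'$, then $d\Ra^*d'$.
\item From every code of a reducible diagram $d$, it can reach a code of some $d'$ with $d\Ra d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose a suitable step from a reducible $d$, and then show how to perform it.

Every piece fits on every long strand, and no closed strand of a left-hand side matches a long strand. Starting from any redex, we can therefore move pieces onto unused long strands, until either every piece lies on a long strand or every long strand carries a piece.

A new long strand must contain a load, and there is at most one load per piece. In the first case, the number of long strands therefore does not increase. In the second, it is at most $K\le M$ after the step. So the result has a code.

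By the pigeonhole principle, there is $B$ with $K\le B\le K+2KM$ such that no long strand has its length in $(B,B+2K]$. Call the long strands of length greater than $B+2K$ \emph{huge}. Each huge strand, or its load if it carries a piece, has one of three fates.
\begin{itemize}
\item It ends up in an open strand.
\item It is joined to the load of another huge strand. Lengths $x,x'$ then give a closed strand of length $x+x'+c$, with $c\ge-K$.
\item It ends up in a closed strand with no other huge load. Length $x$ then becomes $x+c$, with $-K\le c\le B+K$. This includes untouched strands, for which $c=0$.
\end{itemize}
The fates and the constants $c$ depend only on the rule and on how it is matched outside the huge strands.

We may permute the roles of the huge strands freely, without affecting the count above. Give the first fate to the shortest ones, and let $x_1\ge\dots\ge x_m$ be the lengths of the others. If there are $p$ joins, join $x_i$ with $x_{m-p+i}$ for $i\le p$, arranging that the constants $c$ are non-increasing in $i$. Give the third fate to $x_{p+1},\dots,x_{m-p}$, again with non-increasing constants. The resulting lengths, in this order, all exceed $K$ and are non-increasing. At the boundary between the two groups, this holds because
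\[
x_p+x_m-K\ \ge\ x_{p+1}+B+K .
\]

The system performs such a step as follows. It guesses $B$, moves all list entries up to $B$ into the control, and checks that the remaining entries are huge, using (a). It guesses the rule, the placement of the redex and the roles, which is a bounded amount of information. It subtracts the matched scalars, short closed strands and pieces on open strands from the ordinary counters. The $a$'s that remain on open strands stay attached to their interface wires, so their counters need no other change.

It then realises the first fate by (c) and the joins by (d), and adds the vector of constants $c$ to the list. Everything else contributes amounts known to the control. These are added to the ordinary counters or inserted by (b), together with the untouched entries held in the control. Finally, the skeleton is updated.

The intermediate control states are distinct from those of codes. Every completed pass performs an actual rewriting step, which gives (1). The step chosen above can be completed, which gives (2).
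\end{proof}

\begin{theorem}\label{thm:dec}
If $t(\Sigma)=0$, or if $t(\Sigma)=1$ and $\src(\Sigma)\cdot\snk(\Sigma)\le1$, then $\Conf(\Sigma)$ is decidable.
\end{theorem}

\begin{proof}
The case $t(\Sigma)=0$ was settled after Lemma~\ref{lem:bounded}. Let $t(\Sigma)=1$, and compute $w$ from that lemma. Choose $M\ge K$ at least the number of closed strands in any reduct in a $w$-bounded branching. We treat each of the finitely many types of such branchings separately.

Let $\mathcal P$ be the set of pairs of codes of $(d_1,d_2)$, for $w$-bounded branchings $d_1\Leftarrow d\Ra d_2$. Up to the lengths of the strands and the positions of the pieces on them, there are finitely many such branchings. The resulting lengths are linear in these parameters, so $\mathcal P$ is definable in Presburger arithmetic.

Let $\mathcal Q$ be the set of pairs of codes of distinct irreducible diagrams. The existence of a redex is a Boolean combination of linear conditions on the counters, and so is equality of the encoded diagrams. So $\mathcal Q$ is also definable. Both sets are therefore effectively semilinear~\cite{GS}.

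We claim that $\RS$ is not confluent if and only if, for one of the types, the system of Lemma~\ref{lem:sim} can take the two members of a pair in $\mathcal P$ to the two members of a pair in $\mathcal Q$. If it can, part (1) of that lemma gives a diagram with two normal forms. Conversely, if $\RS$ is not confluent, some $w$-bounded branching is not joinable. By part (2) and termination, the system takes each of its two reducts to a normal form, and these normal forms are distinct.

This condition is an instance of reachability. Take two copies of the system and, starting from zero, load an arbitrary element of $\mathcal P$, using a loop for each period of a linear set. Run the first copy. Move the contents of its tested counters to fresh ordinary counters, and test that they are now zero. Run the second copy, subtract an arbitrary element of $\mathcal Q$, and ask that all counters be zero. The control remembers the control states of the codes involved.

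To keep the tests nested, put the tested counters of the first copy first, and include them in every test of the second copy. They are zero throughout the second run, so this changes nothing. Theorem~\ref{thm:vass} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main} determines, for every finite signature, whether confluence of terminating string diagram rewriting is decidable. With Frobenius structure it always is~\cite{III}. Without it, decidability survives only when there is no route through the generators, or when there is one route and closed strands can differ only in length.

For applications, this explains the form of the existing results. Left-connectedness cannot be relaxed by one rule (Corollary~\ref{cor:one}). Path joinability remains a sound test, but it concerns confluence over an enlarged signature, which is strictly stronger (Example~\ref{ex:path}). Over the usual signatures, no other computable test can be both sound and complete.

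We have not determined the complexity of the decidable cases, where our procedure calls a reachability algorithm that is not primitive recursive. We have also considered only one-sorted theories. Undecidability passes to the coloured setting as a whole, but a classification of coloured signatures remains to be found.

\begin{thebibliography}{99}

\bibitem{II} F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski and F.~Zanasi. String diagram rewrite theory II: Rewriting with symmetric monoidal structure. \emph{Mathematical Structures in Computer Science} 32, 2022. arXiv:2104.14686.

\bibitem{III} F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski and F.~Zanasi. String diagram rewrite theory III: Confluence with and without Frobenius. \emph{Mathematical Structures in Computer Science} 32, 2022. arXiv:2109.06049.

\bibitem{Campbell} G.~Campbell. Undecidability of confluence for binary length-reducing cycle rewriting. arXiv:2608.18859, 2026.

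\bibitem{Conway} J.~H. Conway. Unpredictable iterations. In \emph{Proceedings of the 1972 Number Theory Conference}, University of Colorado, 49--52, 1972.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific Journal of Mathematics} 16:285--296, 1966.

\bibitem{GCL} R.~Guttenberg, W.~Czerwi\'nski and S.~Lasota. Reachability and related problems in vector addition systems with nested zero tests. In \emph{LICS 2025}. arXiv:2502.07660.

\bibitem{KNO} D.~Kapur, P.~Narendran and F.~Otto. On ground-confluence of term rewriting systems. \emph{Information and Computation} 86:14--31, 1990.

\bibitem{KB} D.~E. Knuth and P.~B. Bendix. Simple word problems in universal algebras. In \emph{Computational Problems in Abstract Algebra}, 263--297. Pergamon, 1970.

\bibitem{Lohrey} M.~Lohrey. On the confluence of trace rewriting systems. In \emph{FSTTCS 1998}, LNCS 1530. Springer, 1998.

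\bibitem{Matsui} A.~Matsui, I.~Obi, G.~Sabbagh, L.~Torres, D.~Kessler, J.~F. Meleiro and K.~Muroya. A critical pair enumeration algorithm for string diagram rewriting. In \emph{ACT 2025}. arXiv:2603.09433.

\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{NO} P.~Narendran and F.~Otto. Preperfectness is undecidable for Thue systems containing only length-reducing rules and a single commutation rule. \emph{Information Processing Letters} 29:125--130, 1988.

\bibitem{Newman} M.~H.~A. Newman. On theories with a combinatorial definition of ``equivalence''. \emph{Annals of Mathematics} 43:223--243, 1942.

\bibitem{Plump} D.~Plump. Hypergraph rewriting: Critical pairs and undecidability of confluence. In \emph{Term Graph Rewriting: Theory and Practice}, 201--213. Wiley, 1993.

\bibitem{Reinhardt} K.~Reinhardt. Reachability in Petri nets with inhibitor arcs. \emph{Electronic Notes in Theoretical Computer Science} 223:239--264, 2008.

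\end{thebibliography}

\end{document}
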